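# Optimal Concentration with Binomial Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efficient concentration inequalities determine the worst-case tail of a bounded sample mean with known variance up to an error of order $n^{-1/2}$. We remove this error. If i.i.d. summands lie in $[0,R]$, have variance $\sigma^2$, and $\sigma\sqrt n\ge100R$, then at every threshold the tail is at most the larger of two interpolated binomial tails, with no multiplicative constant, shift, or remainder. The bound is attained at the lattice points of the larger binomial. For fixed $\sigma<R/2$, it is within $O(n^{-3/2})$ of the worst case at every other fixed threshold. The worst-case law changes from left-skewed to right-skewed near one standard deviation. For smaller samples, the same bound holds outside an explicit central window, and a shifted version holds everywhere. The proof combines an exact identity for exponentially tilted tails with a variational argument.

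## 1 Introduction

Finite-sample guarantees for a sample mean usually rest on two facts about its summands: their range and their variance. Let $W_1,\dots,W_n$ be i.i.d. in $[0,R]$ with variance $\sigma^2>0$, and write $S_n=\sqrt n(\bar W_n-\mathbb E W_1)$. The inequalities of Bernstein and Hoeffding [11] bound $\mathbb P(S_n>\sigma u)$ for every $n$. They do not, however, approach the central limit value $\Phi^c(u)=1-\Phi(u)$, where $\Phi$ is the standard normal distribution function and $\varphi$ is its density.

Austern and Mackey [2] call an inequality *efficient* if it holds for every $n$ and does approach this limit. Their main theorem, proved with zero-bias couplings, has the closed-form consequence

$$
\mathbb P(S_n>\sigma u)\le\Phi^c(u)+\delta_n\varphi(u-\delta_n)+\delta_n(4+2u)e^{-\frac{\sigma^2}{R^2}(u-\frac32\delta_n)_+^2}
\quad\text{for } u\ge\delta_n=\tfrac{R}{\sigma\sqrt n}.\tag{1}
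$$

Efficiency settles the leading term but leaves open how large the correction must be. In this paper we identify the worst case itself. The laws on $\{0,R\}$ with variance $\sigma^2$ have success probabilities $p\le q$ solving $r(1-r)=\sigma^2/R^2$. Let $B_{n,r}(k)$ be the incomplete beta function that equals $\mathbb P(\mathrm{Binomial}(n,r)\ge k)$ at integers $k$. Our main result, Thm. 1, shows that when $\sigma\sqrt n\ge100R$,

$$
\mathbb P(S_n\ge\sigma u)\le\mathcal B_n(u):=\max_{r\in\{p,q\}}B_{n,r}\Big(nr+\frac{\sigma\sqrt n\,u}{R}\Big)\quad\text{for all }u\in\mathbb R.\tag{2}
$$

Bernoulli summands give equality at lattice points. For fixed $u$ and $\sigma<R/2$, both $\mathcal B_n(u)$ and the worst-case tail equal

$$
\Phi^c(u)+\frac{\varphi(u)}{\sigma\sqrt n}\Big(\frac R2+\frac{|u^2-1|}{6}\sqrt{R^2-4\sigma^2}\Big)+O(n^{-1}).\tag{3}
$$

For example, take $u=1.96$ and $\sigma=R/4$. The limiting coefficient of $\delta_n$ is about $6.3$ in (1) and about $0.50$ in the full optimized bound of [2, Thm. 1]. The optimal value, given by (3), is about $0.053$.

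Two other lines of work are close to (2). The first restores the Gaussian factor missing from Chernoff bounds. Talagrand [16] did so with unspecified constants, and Fan, Grama, and Liu [8] with explicit ones. These bounds are efficient, but like (1) they carry a remainder of order $n^{-1/2}$.

The second compares tails directly with a binomial. Bentkus [4] bounds $\mathbb P(S_n\ge\sigma u)$ by $e^2/2$ times a log-linear interpolation of the $\mathrm{Binomial}(n,p)$ tail, under weaker assumptions than ours. Inequality (2) has constant one. Expansion (3) shows that this requires a second binomial, since the reflected law has the larger tail when $|u|<1$.

Sec. 2 defines the extremal problem, and Sec. 3 states and proves the tail bounds. Sec. 4 converts them into quantile bounds. Sec. 5 discusses related work and the case that remains open.

## 2 Defining Optimal Concentration

We work in the setting of [2].

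**Assumption $(R,\sigma)$.** The variables $(W_i)_{i\ge1}$ are i.i.d., take values in $[0,R]$, and have variance $\sigma^2>0$.

Set
$$\gamma_0=\sqrt{1-4\sigma^2/R^2},\qquad p=\frac{1-\gamma_0}2,\qquad q=\frac{1+\gamma_0}2,\qquad x=\frac{\sigma\sqrt n\,u}{R}.$$
For $r\in(0,1)$ and $0<k<n+1$, define
$$B_{n,r}(k)=\frac{\int_0^r y^{k-1}(1-y)^{n-k}\,\mathrm dy}{\int_0^1 y^{k-1}(1-y)^{n-k}\,\mathrm dy}.$$
Put $B_{n,r}(k)=1$ for $k\le0$ and $B_{n,r}(k)=0$ for $k\ge n+1$. This function is continuous, strictly decreasing on $[0,n+1]$, and equal to the binomial tail at every integer.

Two members of the class already limit what any tail bound can achieve.

**Proposition 1 (Binomial lower bound for valid tail bounds).** *Suppose $\mathbb P(S_n\ge\sigma u)\le\beta$ for every law satisfying Assumption $(R,\sigma)$. Then $\beta\ge\max_{r\in\{p,q\}}B_{n,r}(\lceil nr+x\rceil)$.*

*Proof.* Take $W_1/R\sim\mathrm{Bernoulli}(r)$. ∎

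We call a tail bound *optimal* if it is valid and meets this lower bound whenever the threshold is a lattice point of the maximizing binomial.

### 2.1 Notation

In all proofs we rescale so that $R=1$, and we write
$$N=n+1,\qquad V=N\sigma^2,\qquad\varepsilon=V^{-1/2},\qquad Y=Y(\theta)=e^{|\theta|}-1.$$

**Laws.** Let $\lambda$ be a law on $[0,1]$ with mean $\mu$ and variance $s^2>0$. For $X\sim\lambda$ and $\xi=X-\mu$, define
$$\gamma=\frac{\mathbb E\xi^3}{s^2},\qquad\psi=\xi^2-\gamma\xi-s^2,\qquad\kappa=\frac{\mathbb E\psi^2}{s^2},\qquad d=1-\gamma^2-4s^2.$$
The variable $\psi$ is orthogonal to $1$ and $\xi$. Let $M(\theta)=\mathbb Ee^{\theta\xi}$ and $K=\log M$. For i.i.d. $X_i\sim\lambda$ and $t=n\mu+x$, put
$$F=\mathbb P(X_1+\dots+X_n\ge t),\qquad L(\lambda)=\log\frac{1-F}{F}.$$

**Two-point laws.** For $|\gamma|\le\gamma_0$, let
$$h=\sqrt{\gamma^2+4\sigma^2}\le1,\qquad a=\frac{h-\gamma}2,\qquad b=\frac{h+\gamma}2.$$
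The centered law on $\{-a,b\}$ has variance $\sigma^2$ and third moment $\sigma^2\gamma$. Its moment and cumulant generating functions are denoted $M_\gamma$ and $K_\gamma$. The endpoints $\gamma=\gamma_0$ and $\gamma=-\gamma_0$ give the centered Bernoulli$(p)$ and Bernoulli$(q)$ laws.

**Half-line integrals.** For a function $f$ of $\theta\in\mathbb R$, set
$$A_\pm(f)=\int_{\pm\theta>0}e^{-f(\theta)}\,\mathrm d\theta,\qquad\Lambda(f)=\log\frac{A_+(f)}{A_-(f)}.$$
We allow $\Lambda=\pm\infty$ when one integral diverges. The symbols $\mathbb E_\pm$ and $\mathrm{Var}_\pm$ refer to the density proportional to $e^{-f}$ on the corresponding half-line. Directly from the definition,

$$\theta\,(g(\theta)-f(\theta))\ge0\ \text{ for all }\theta\quad\Longrightarrow\quad\Lambda(f)\ge\Lambda(g).\tag{4}$$

Primes denote derivatives in $\theta$, and dots denote derivatives in a parameter. Then

$$\dot\Lambda=\mathbb E_-\dot f-\mathbb E_+\dot f,\qquad\ddot\Lambda=\mathrm{Var}_+\dot f-\mathrm{Var}_-\dot f-\mathbb E_+\ddot f+\mathbb E_-\ddot f.\tag{5}$$

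Finally, with $r=a/h$, the substitution $y=re^{h\theta}/(1-r+re^{h\theta})$ gives

$$B_{n,r}\Big(\frac{na+x}{h}\Big)=\frac1{1+\exp\Lambda\big(NK_\gamma-(x-a)\theta\big)}.\tag{6}$$

## 3 Optimal Concentration with Exponential Tilting

Our approach writes the log-odds of a tail event exactly in the form $\Lambda(f)$ and then compares $f$ with the exponent in (6).

**Theorem 1 (Optimal binomial tail bound).** *Under Assumption $(R,\sigma)$, let $u\in\mathbb R$, and suppose that*
$$\sigma\sqrt n\ge100R\qquad\text{or}\qquad|u|\ge2.65+\frac{8R}{\sigma\sqrt n}.$$
*Then*
$$\mathbb P(S_n\ge\sigma u)\le\mathcal B_n(u)=\max_{r\in\{p,q\}}B_{n,r}(nr+x).$$
*If $r$ attains the maximum and $nr+x$ is an integer, then equality holds for $W_1/R\sim\mathrm{Bernoulli}(r)$.*

The first condition is uniform in the threshold and in the variance. It therefore covers central, moderate, and large deviations at once, and it allows $\sigma$ to shrink with $n$. In all remaining cases, a shift of less than one lattice step suffices.

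**Theorem 2 (Shifted binomial tail bound).** *Under Assumption $(R,\sigma)$, for all $n\ge1$ and $u\in\mathbb R$,*
$$\mathbb P(S_n\ge\sigma u)\le B_{n,p}(np+x-\gamma_0).$$

Between lattice points, very little is lost. The next result is proved in App. D.

**Corollary 1 (Worst-case tail at every threshold).** *Fix $\sigma<R/2$ and $u\in\mathbb R$. Let $\mathcal T_n(u)$ be the supremum of $\mathbb P(S_n>\sigma u)$ under Assumption $(R,\sigma)$. Then $\mathcal T_n(u)=\mathcal B_n(u)-O(n^{-3/2})$, and both have the expansion (3). For large $n$, the maximum defining $\mathcal B_n(u)$ is attained by $p$ if $|u|>1$ and by $q$ if $|u|<1$.*

### 3.1 Proofs of Thms. 1 and 2: Optimal and shifted binomial tail bounds

We use five lemmas. The first, proved in Sec. 3.2, is an exact formula for the tail. Let $X,X'\sim\lambda$, let $U$ be a sum of $n-1$ further copies, and take all of them independent. Define
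$$\Omega=(X-X')\,\mathbb I(U+X'<t\le U+X),\qquad Z=U+X+X'-t.$$

**Lemma 1 (Tilting identity).** *Suppose $0<F<1$. Then $\mathbb E\Omega>0$, and $XX'\le Z\le1$ on $\{\Omega>0\}$. With*
$$\omega(\theta)=\frac{\mathbb E[\Omega e^{\theta Z}]}{\mathbb E\Omega},\qquad f_\lambda=NK-(x-\mu)\theta-\log\omega,$$
*we have $F=n\mathbb E[\Omega]A_-(f_\lambda)$ and $1-F=n\mathbb E[\Omega]A_+(f_\lambda)$. In particular, $L(\lambda)=\Lambda(f_\lambda)$.*

Suppose $\lambda$ has variance $\sigma^2$. Then $\mu(1-\mu)\ge\sigma^2$, so $\mu\in[p,q]$. Let $\gamma_1\in[-\gamma_0,\gamma_0]$ be the parameter for which $b=1-\mu$. Both $\log\omega$ and, by Lem. E.1(d), $K_{\gamma_1}-K$ have the sign of $\theta$. Hence (4) gives

$$L(\lambda)\ge\Lambda\big(NK_{\gamma_1}-(x-\mu)\theta\big).\tag{7}$$

The second lemma, proved in App. A, shows that (7) is enough far from the mean.

**Lemma 2 (Outer thresholds).** *If $\lambda$ has variance $\sigma^2$, $0<F<1$, and $|x|\ge2.65\sigma\sqrt n+8$, then $F\le B_{n,p}(np+x)$.*

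Near the mean, (7) loses too much because it discards $Z$. The remaining three lemmas concern the central case

$$V\ge10^4,\qquad|x|\le2.73\sqrt V.\tag{8}$$

The third, proved in App. B, bounds $\bar z=\mathbb E[\Omega Z]/\mathbb E\Omega$ from below after passing to an extremal law.

**Lemma 3 (Reduction to a stationary law).** *Assume (8), and let $\lambda_0$ have variance $\sigma^2$. There is a law $\lambda$ on $[0,1]$ with the same mean and with variance $(1-\eta)\sigma^2$, where $0\le\eta\le\frac1{50}$, such that $0<F<1$,*
$$L(\lambda_0)\ge L(\lambda)+12\eta,$$
*and either $\eta=\frac1{50}$ or $\bar z\ge\mu-\frac12+\frac\gamma2+\frac d6$.*

The gain $d/6$ pays for two further steps, both proved in App. C. We first replace $\lambda$ by a two-point law and then move that law to an endpoint of its family. For $|\gamma|\le\gamma_0$, define
$$g_\gamma=NK_\gamma-\Big(x-\frac12+\frac\gamma2+\frac{\gamma_0^2-\gamma^2}8\Big)\theta.$$

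**Lemma 4 (Two-point comparison).** *Under (8), the law $\lambda$ of Lem. 3 satisfies $L(\lambda)+12\eta\ge\Lambda(g_{\tilde\gamma})$ for some $\tilde\gamma\in[-\gamma_0,\gamma_0]$.*

**Lemma 5 (Concavity in the skewness).** *Under (8), the map $\gamma\mapsto\Lambda(g_\gamma)$ is concave on $[-\gamma_0,\gamma_0]$.*

We now prove the theorems. Let $\lambda_0$ be the law of $W_1$. If $F=0$, there is nothing to prove. If $F=1$, then
$$x\le n\operatorname{ess\,inf}\xi\le-\frac{n\sigma^2}{1-\mu}\le-np,$$
so both bounds equal $1$. Assume therefore that $0<F<1$.

By Lem. E.2(a), $K_{\gamma_0}-K_{\gamma_1}$ has the sign of $\theta$. Since $\mu\le q$, relations (4) and (7) give $L(\lambda_0)\ge\Lambda(NK_{\gamma_0}-(x-q)\theta)$. As $x-q=(x-\gamma_0)-p$, Thm. 2 follows from (6).

For Thm. 1, Lem. 2 covers $|x|\ge2.65\sigma\sqrt n+8$. Otherwise $\sigma\sqrt n\ge100$ and (8) holds. Lems. 3–5 then yield
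$$L(\lambda_0)\ge\min\{\Lambda(g_{\gamma_0}),\Lambda(g_{-\gamma_0})\}.$$
Now $g_{\gamma_0}=NK_{\gamma_0}-(x-p)\theta$ and $g_{-\gamma_0}=NK_{-\gamma_0}-(x-q)\theta$. By (6), the last display is the claimed bound. The equality case is the computation in Prop. 1. ∎

### 3.2 Proof of Lem. 1: Tilting identity

On $\{\Omega>0\}$ we have $X'\le Z<X$, so $XX'\le Z\le1$.

Keep $t$ fixed and tilt every variable by the density $e^{\theta\xi}/M(\theta)$. Let $F_\theta$ be the resulting probability that $T=X_1+\dots+X_n$ is at least $t$. Differentiating and symmetrizing the covariance gives
$$\partial_\theta F_\theta=n\,\mathrm{Cov}_\theta\big(X,\mathbb I(U+X\ge t)\big)=n\,\mathbb E_\theta\Omega.$$
The variable $\Omega$ depends on $N$ independent variables whose sum is $t+Z$. Undoing the tilt therefore yields
$$\partial_\theta F_\theta=n\,\mathbb E\big[\Omega e^{\theta(x-\mu+Z)}\big]e^{-NK(\theta)}.$$
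Moreover,
$$\frac{F_\theta}{1-F_\theta}=\frac{\mathbb E[e^{\theta(T-t)}\mathbb I(T\ge t)]}{\mathbb E[e^{\theta(T-t)}\mathbb I(T<t)]}$$
tends to $0$ as $\theta\to-\infty$ and to $\infty$ as $\theta\to\infty$. Hence $\mathbb E\Omega>0$. Integrating $\partial_\theta F_\theta=n\mathbb E[\Omega]e^{-f_\lambda(\theta)}$ over each half-line completes the proof. ∎

## 4 Application: Optimal Quantile Bounds

Inverting the tail bounds requires only two one-dimensional root searches. For $\delta\in(0,1)$, let $k_r(\delta)$ solve $B_{n,r}(k)=\delta$, and define
$$\tau_n(\delta)=\frac R{\sqrt n}\begin{cases}\max_{r\in\{p,q\}}\,(k_r(\delta)-nr)&\text{if }\sigma\sqrt n\ge100R,\\ k_p(\delta)-np+\gamma_0&\text{otherwise.}\end{cases}$$

**Corollary 2 (Optimal quantile bound).** *Under Assumption $(R,\sigma)$, for all $n$ and $\delta$,*
$$\mathbb P(S_n\ge\tau_n(\delta))\le\delta\qquad\text{and}\qquad\mathbb P(|S_n|\ge\tau_n(\delta/2))\le\delta.$$
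*Suppose $\sigma\sqrt n\ge100R$, and let $y$ be a constant with $\mathbb P(S_n>y)\le\delta$ throughout the class. Then $y\ge\tau_n(\delta)-R/\sqrt n$. If the maximizing $k_r(\delta)$ is an integer, then $y\ge\tau_n(\delta)$.*

*Proof.* Apply Thms. 1 and 2 to $W_i$ and to $R-W_i$. For the converse, take $W_1/R\sim\mathrm{Bernoulli}(r)$ with the maximizing $r$, and put $k=nr+y\sqrt n/R$. Then $\mathbb P(S_n>y)=B_{n,r}(\lfloor k\rfloor+1)$, so validity forces $\lfloor k\rfloor+1\ge k_r(\delta)$. Both claims follow. ∎

When $\sigma$ is unknown, $\tau_n$ can be maximized over a confidence interval for $\sigma$, as in [2, Sec. 5].

## 5 Discussion and Related Work

We have shown that Bernoulli summands are the worst case for the tail of a sample mean with given range and variance, at every lattice threshold of the dominant binomial, once $\sigma\sqrt n\ge100R$. We conjecture that (2) holds for every $n$, but we have not proved this. The unresolved case is $\sigma\sqrt n<100R$ together with $|u|<2.65+8R/(\sigma\sqrt n)$, where only the shifted bound of Thm. 2 is established here.

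Extremal tail problems for i.i.d. sums under moment constraints go back to Hoeffding and Shrikhande [12]. For a fixed lattice law, the skewness and continuity terms in (3) come from Esseen's expansion [6]. He and Cheng [10] recently proved that Esseen's conjectured Berry–Esseen constant [7] is valid for all sufficiently large $n$. They also argue through a worst-case law, but they control the uniform error in terms of the third absolute moment. Our bound is pointwise in the threshold and has an explicit sample size.

Several ingredients are borrowed. Differentiating a binomial tail in its parameter underlies the inequalities of Alfers and Dinges [1] and Zubkov and Serov [17], and Lem. 1 extends that calculation to a general law. The weight $\Omega$ comes from the same square-biased pair that generates the zero-bias distribution [9]. The comparison in Lem. E.1(d) is Bennett's [3].

Other recent work extends efficiency in different directions. Laha and Austern [13] treat nonlinear statistics. Ming et al. [15] and Martinez-Taboada and Ramdas [14] study Gaussian-efficient confidence intervals when the variance is unknown. These results do not identify the worst-case tail under Assumption $(R,\sigma)$.

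## Appendix A. Proof of Lem. 2: Outer thresholds

We may assume $x>-np$, since otherwise the bound equals $1$. For $\gamma\in[\gamma_1,\gamma_0]$, let
$$f_\gamma=NK_\gamma-w\theta,\qquad w=x-1+b.$$
By (6) and (7), it suffices to show that $\Lambda(f_\gamma)$ is nonincreasing in $\gamma$. Note that $|w|\ge2.65\sigma\sqrt n+7$.

**Finiteness.** Both half-line integrals are finite if $-Na<w<Nb$. Since $F>0$, we have $x\le n(1-\mu)\le nb$, which gives $w<Nb$. The other inequality is clear when $x>0$. When $x<0$, we have $np>8$ and hence $V>1$. Then $b+V/b$ decreases in $b$, so
$$w+Na=x-1+b+V/b\ge x+np>0.$$

**Monotonicity.** Let $\chi(y)=y\coth(y/2)-2$. Since $\dot b=b/h\in[0,1]$, Lem. E.2(a) gives
$$\operatorname{sgn}(\theta)\dot f_\gamma\ge N|K_\gamma'|\chi(\theta)-|\theta|.$$
Suppose $w>0$. The case $w<0$ follows by reflecting $\theta$, since every estimate below is symmetric.

On $\theta<0$ we have $-f_\gamma'\ge w$. Integration by parts gives $\mathbb E_-[\theta f_\gamma']=1$, so $\mathbb E_-|\theta|\le1/w$.

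On $\theta>0$, put $m=\mathbb E_+\theta$. Integration by parts gives $\mathbb E_+[\chi f_\gamma']=\mathbb E_+\chi'\ge0$. Since $\chi$ is convex, it follows that $\mathbb E_+[NK_\gamma'\chi]\ge w\chi(m)$. Thus (5) yields

$$-\dot\Lambda\ge w\chi(m)-m-1/w.\tag{9}$$

To bound $m$, integrate by parts once more to get $\mathbb E_+[e^{-\theta}f_\gamma']\ge-\mathbb E_+e^{-\theta}$. By Lem. E.1(a), $f_\gamma'\le V(e^\theta-1)-w$, so $\mathbb E_+e^{-\theta}\le V/(V+w-1)$. Jensen's inequality now gives
$$m\ge\log\Big(1+\frac{w-1}V\Big)\ge\frac{2(w-1)}{2V+w-1}\ge\frac7w.$$
The last step is equivalent to $(w-1)(w-3.5)\ge7V$, which holds because $w-3.5\ge2.65\sigma\sqrt n+3.5$.

The convex function $y\mapsto w\chi(y)-y$ vanishes at $0$. At $y=7/w\le1$, Lem. E.2(a) shows that it is at least
$$\frac1w\Big(\frac{49}6\cdot\frac{59}{60}-7\Big)>\frac1w.$$
It therefore exceeds $1/w$ at $m$ as well, and (9) gives $\dot\Lambda<0$. ∎

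## Appendix B. Proof of Lem. 3: Reduction to a stationary law

**Choosing the law.** Consider all laws on $[0,1]$ with the mean $\mu$ of $\lambda_0$ and with variance $s^2=(1-\eta)\sigma^2$, where $0\le\eta\le\frac1{50}$. This set is weakly compact. Each member has $\operatorname{ess\,sup}\xi\ge s^2$ and $\operatorname{ess\,inf}\xi\le-s^2$. Since $ns^2>|x|$ by (8), each member has $0<F<1$.

The threshold $t$ is the same for all members and the tail event is closed, so $F$ is upper semicontinuous. Hence $L+12\eta$ has a minimizer $\lambda$, and $L(\lambda_0)\ge L(\lambda)+12\eta$. It remains to treat the case $\eta<\frac1{50}$.

**Stationarity.** Let $G(y)=\mathbb P(U+y\ge t)$. For small $\alpha>0$, the law $(1-\alpha\psi)\lambda$ has mean $\mu$ and variance $s^2(1-\alpha\kappa)$, so it belongs to the set. The derivative of its tail at $\alpha=0$ is $-n\mathbb E[\psi G(X)]$. Minimality therefore implies

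$$n\,\mathbb E[\psi G(X)]\ge-12\kappa F(1-F).\tag{10}$$

Put $z_0=\mu^2+\mu\gamma-s^2$. By symmetry in $(X,X')$, we have $\mathbb E\Omega=\mathbb E[\xi G(X)]$ and
$$\mathbb E[\Omega XX']=\mathbb E\big[(\mu X^2-(\mu^2+s^2)X)\,G(X)\big]=\mathbb E\big[(\mu\psi+z_0\xi)\,G(X)\big].$$
Combining this with $Z\ge XX'$, (10), and Lem. 1, we obtain

$$\bar z\ge z_0-12\kappa\frac{F(1-F)}{n\mathbb E\Omega}\ge z_0-12\kappa\min\{A_+(f_\lambda),A_-(f_\lambda)\}.\tag{11}$$

**Bounding the smaller integral.** On a half-line where $x\theta\le0$, Lem. E.1(a) and $|Z-\mu|\le1$ give
$$f_\lambda(\theta)\ge0.98V(|\theta|-1+e^{-|\theta|})-|\theta|.$$
Put $c=0.98V-2$ and substitute $y=1-e^{-|\theta|}$. The integral of $e^{-f_\lambda}$ over this half-line is at most
$$\int_0^1(1-y)^ce^{(c+2)y}\,\mathrm dy\le\int_0^\infty e^{2y-cy^2/2}\,\mathrm dy\le e^{2/c}\Big(\sqrt{\frac\pi{2c}}+\frac2c\Big)\le1.3\varepsilon\le0.013.$$
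By (11) and Lem. E.1(b),
$$\bar z\ge\mu-\frac12+\frac\gamma2+\frac d4-0.078\,d\ge\mu-\frac12+\frac\gamma2+\frac d6.\qquad∎$$

## Appendix C. Proofs of Lems. 4 and 5: Two-point comparison and concavity

Under (8), Lem. E.1(a) shows that $f_\lambda$, every $g_\gamma$, and all their convex combinations satisfy the hypothesis of Lem. E.3.

### C.1 Proof of Lem. 4: Two-point comparison

**Restoring the variance.** Since $s^2\le\sigma^2\le\mu(1-\mu)$, some mixture $\tilde\lambda$ of $\lambda$ and $\mathrm{Bernoulli}(\mu)$ has variance $\sigma^2$. We mark its parameters with a tilde, so that $\tilde d=\gamma_0^2-\tilde\gamma^2$.

The law $\tilde\lambda$ dominates $\lambda$ in the convex order. If $c_1\le\phi''\le c_2$ on $[-\mu,1-\mu]$, then replacing $\lambda$ by $\tilde\lambda$ changes $\mathbb E\phi(\xi)$ by an amount between $c_1\eta\sigma^2/2$ and $c_2\eta\sigma^2/2$. We apply this to $e^{\theta\xi}$ and $\xi^3$. Using $M\ge1$, $|\gamma|\le1$, and (15), we get

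$$0\le\tilde K-K\le\tfrac12\eta\sigma^2Y^2,\qquad|\tilde\gamma-\gamma|\le4\eta,\qquad d\ge\tilde d-8\eta.\tag{12}$$

**Bounding $\omega$.** Define
$$z=\mu-\frac12+\frac{\tilde\gamma}2+\frac{\tilde d}6-50\eta.$$
Lem. E.1(b) gives $z\le\tilde d-50\eta$. If $\eta=\frac1{50}$, then $z\le0\le\bar z$. Otherwise $z\le\bar z$ follows from Lem. 3 and (12).

For $\theta>0$, Jensen's inequality gives $\log\omega\ge z\theta$. For $\theta<0$, we use $e^{\theta Z}\le1+Z(e^\theta-1)$ to obtain
$$\log\omega\le\bar z(e^\theta-1)\le z_+(\theta+\theta^2/2)\le z\theta+\tilde d\,Y^2/2.$$

**Comparing the exponents.** By definition,
$$g_{\tilde\gamma}-f_\lambda=N(K_{\tilde\gamma}-K)+(\log\omega-z\theta)+\Big(\frac{\tilde d}{24}-50\eta\Big)\theta.$$
Together with (12) and Lem. E.1(c) for $\tilde\lambda$, this gives
$$
\begin{aligned}
g_{\tilde\gamma}-f_\lambda&\ge\Big(\frac{\tilde d}{24}-50\eta\Big)|\theta|-\frac{\tilde d\,VY^4}{48}&&\text{for }\theta>0,\\
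f_\lambda-g_{\tilde\gamma}&\ge\Big(\frac{\tilde d}{24}-50\eta\Big)|\theta|-\frac{(\tilde d+\eta V)Y^2}{2}&&\text{for }\theta<0.
\end{aligned}
$$
Move along the line segment from $g_{\tilde\gamma}$ to $f_\lambda$. By (5) and Lem. E.3, at every point of the segment,
$$
\dot\Lambda\ge\tilde d\Big[\Big(\frac1{24}-\frac{61\varepsilon}{48}\Big)\mathbb E_+|\theta|+\Big(\frac1{24}-2\varepsilon\Big)\mathbb E_-|\theta|\Big]-\eta\Big(50\cdot7.8\varepsilon+\frac{3.9^2}2\Big).
$$
Since $\varepsilon\le0.01$, the bracket is nonnegative and the last factor is less than $12$. Integration gives $\Lambda(f_\lambda)\ge\Lambda(g_{\tilde\gamma})-12\eta$. ∎

### C.2 Proof of Lem. 5: Concavity in the skewness

We have
$$\dot g_\gamma=N\dot K_\gamma-\Big(\frac12-\frac\gamma4\Big)\theta,\qquad\ddot g_\gamma=N\ddot K_\gamma+\frac\theta4.$$
On $\theta>0$, both $\dot K_\gamma$ and $\theta$ are nondecreasing by Lem. E.2(c), so their covariance is nonnegative. Also $0<\frac12-\frac\gamma4\le\frac34$. Hence
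$$\mathrm{Var}_+\dot g_\gamma\le\mathrm{Var}_+(N\dot K_\gamma)+\tfrac9{16}\mathbb E_+Y^2.$$

The Brascamp–Lieb inequality [5] states that $\mathrm{Var}\,\phi\le\mathbb E[(\phi')^2/g'']$ for a density proportional to $e^{-g}$ on an interval with $g''>0$. With Lem. E.2(c), it gives $\mathrm{Var}_+(N\dot K_\gamma)\le V\mathbb E_+Y^4/4$. Now (5), Lem. E.2(b), and Lem. E.3 yield
$$
\begin{aligned}
\ddot\Lambda&\le\frac{7V}{24}\mathbb E_+Y^4+\frac9{16}\mathbb E_+Y^2+\frac V{12}\mathbb E_-Y^4-\frac14\big(\mathbb E_+|\theta|+\mathbb E_-|\theta|\big)\\
&\le\Big(21\varepsilon-\frac14\Big)\big(\mathbb E_+|\theta|+\mathbb E_-|\theta|\big)<0.\qquad∎
\end{aligned}
$$

## Appendix D. Proof of Cor. 1: Worst-case tail at every threshold

Let $\beta_n(\gamma)$ denote the two equal sides of (6), with exponent $f=NK_\gamma-(x-a)\theta$. Put $\theta=\varepsilon y$. Since $|K_\gamma^{(4)}|\le K_\gamma''\le\sigma^2e^{|\theta|}$, uniformly in $\gamma$ we have
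$$f=\frac{y^2}2-uy+\varepsilon\Big(\frac{\gamma y^3}6+ay\Big)+O\big(\varepsilon^2(|y|+y^4)e^{\varepsilon|y|}\big).$$
For large $n$, Lem. E.1(a) gives $f\ge\frac13\min(y^2,|y|/\varepsilon)-(|u|+1)|y|$, which justifies integrating the expansion term by term. For $y\sim\mathcal N(u,1)$, the covariances of $\mathbb I(y<0)$ with $y$ and $y^3$ are $-\varphi(u)$ and $-(u^2+2)\varphi(u)$. Therefore
$$\beta_n(\gamma)=\Phi^c(u)+\varepsilon\varphi(u)\Big(\frac h2+\frac{\gamma(u^2-1)}6\Big)+O(\varepsilon^2).$$
Taking $\gamma=\pm\gamma_0$ gives (3) for $\mathcal B_n(u)$ and identifies the maximizer. The same domination, together with (5) and Lem. E.2(b), gives $\dot\beta_n=O(\varepsilon)$.

Let $k(\gamma)=(na+x)/h$. Its derivative is $-2n\sigma^2/h^3+O(\sqrt n)$. Since $\gamma_0>0$, within $O(1/n)$ of either endpoint there is an interior point $\gamma^*$ at which $k(\gamma^*)$ is an integer.

The law $W_1/h\sim\mathrm{Bernoulli}(a/h)$ satisfies Assumption $(R,\sigma)$, and
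$$\mathbb P(S_n>\sigma u)=\mathbb P\big(\mathrm{Binomial}(n,a/h)>k(\gamma)\big)\longrightarrow\beta_n(\gamma^*)\quad\text{as }\gamma\downarrow\gamma^*.$$
Hence $\mathcal T_n(u)\ge\mathcal B_n(u)-O(n^{-3/2})$. Thm. 1 gives $\mathcal T_n(u)\le\mathcal B_n(u)$ for large $n$. ∎

## Appendix E. Additional Lemmas

We will use the elementary bounds

$$Y-\tfrac12Y^2\le|\theta|\le Y,\tag{13}$$

$$e^{|\theta|}-1-|\theta|\le\tfrac12|\theta|Y,\tag{14}$$

$$\theta^2e^{|\theta|}\le Y^2,\qquad\theta^4e^{|\theta|}\le Y^4,\qquad\theta^6e^{2|\theta|}\le6Y^4.\tag{15}$$

The last three follow from $Y=2e^{|\theta|/2}\sinh(|\theta|/2)\ge|\theta|e^{|\theta|/2}(1+\theta^2/24)$.

**Lemma E.1 (Moment constraints).** *Let $\lambda$ be a law on $[0,1]$ with variance $s^2>0$.*

*(a) We have $|K'''|\le K''$. Consequently $|\gamma|\le1$, $K''\le s^2e^{|\theta|}$, and $s^2(1-e^{-|\theta|})\le\operatorname{sgn}(\theta)K'\le s^2Y$.*

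*(b) We have $0\le2\kappa\le d$, and $z_0=\mu^2+\mu\gamma-s^2$ satisfies $\mu-\frac12+\frac\gamma2+\frac d4\le z_0\le d$.*

*(c) If $s=\sigma$, then $|\gamma|\le\gamma_0$ and $0\le K-K_\gamma\le\sigma^2dY^4/48$.*

*(d) If $s=\sigma$ and $\gamma_1$ corresponds to $b=1-\mu$, then $\theta(K_{\gamma_1}-K)\ge0$.*

*Proof.* (a) Under every tilt, the centered variable is bounded by $1$ in absolute value. This gives $|K'''|\le K''$, and the rest follows by integration.

(b) Orthogonality gives $\mathbb E\xi^4=s^2(\kappa+\gamma^2+s^2)$. Expanding,
$$0\le\mathbb E\big[X(1-X)(\xi^2+s^2)\big]=\frac{s^2}2\big(d-(1-2\mu-\gamma)^2-2\kappa\big),$$
so $2\kappa\le d$.

Write $\psi=(X-y_1)(X-y_2)$ with $y_1<y_2$. Since $\mathbb E[(X-y_1)(X-y_2)^2]=0$, the root $y_1$ is a weighted mean of $X$, and likewise for $y_2$. Thus both roots lie in $[0,1]$. They satisfy
$$y_1+y_2=2\mu+\gamma,\qquad y_1y_2=z_0,\qquad(y_2-y_1)^2=1-d.$$
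Hence $z_0\le y_1\le1-(y_2-y_1)\le d$. Also $4z_0=(2\mu+\gamma)^2-1+d\ge2(2\mu+\gamma-1)+d$.

(c) The first claim is $d\ge0$. Interpolate $e^{\theta\xi}$ by a cubic with double nodes at $-a$ and $b$. The two laws share three moments, so the cubic has expectation $M_\gamma$. The remainder is $\theta^4e^{\theta\zeta}\psi^2/24$ for some $|\zeta|\le1$. Now use (b), (15), and $M_\gamma\ge1$.

(d) Interpolate by a quadratic with a double node at $-a$ and a simple node at $b$. Its expectation is $M_{\gamma_1}$. The remainder $\theta^3e^{\theta\zeta}(\xi+a)^2(\xi-b)/6$ has the sign of $-\theta$. ∎

**Lemma E.2 (Derivatives of the two-point family).** *Let dots denote derivatives in $\gamma$, and let $\chi(y)=y\coth(y/2)-2$.*

*(a) The function $\chi$ is even, nonnegative, and convex, with $\chi(y)\ge y^2/6-y^4/360$. Moreover, $\operatorname{sgn}(\theta)\dot K_\gamma\ge|K_\gamma'|\chi(\theta)$.*

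*(b) We have $|\dot K_\gamma|\le\sigma^2|\theta|^3e^{|\theta|}/6$ and $-\sigma^2Y^4/24\le\ddot K_\gamma\le\sigma^2Y^4/12$.*

*(c) For $\theta>0$, we have $\dot K_\gamma'\ge0$ and $(\dot K_\gamma')^2\le\sigma^2Y^4K_\gamma''/4$.*

*Proof.* We have $M_\gamma=(ae^{\theta b}+be^{-\theta a})/h$, $\dot a=-a/h$, and $\dot b=b/h$. Differentiation gives $M_\gamma'=\sigma^2(e^{\theta b}-e^{-\theta a})/h$ and
$$\dot M_\gamma=\frac{\sigma^2}{h^2}\Big[\theta(e^{\theta b}+e^{-\theta a})-\frac2h(e^{\theta b}-e^{-\theta a})\Big]=\sigma^2\theta^3\int_0^1y(1-y)e^{\theta(yb-(1-y)a)}\,\mathrm dy.$$

(a) Dividing the two expressions gives $\dot K_\gamma=K_\gamma'\,\chi(h\theta)/h^2$. The partial fraction expansion
$$\chi(y)=\sum_{j\ge1}\frac{4y^2}{y^2+4\pi^2j^2}$$
shows that $\chi(h\theta)/h^2\ge\chi(\theta)\ge0$ and gives the polynomial lower bound. Convexity follows from $\chi''(y)=\chi(y)/(2\sinh^2(y/2))$.

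(b) The integral formula gives $|\dot M_\gamma|\le\sigma^2|\theta|^3e^{|\theta|}/6$. Differentiating it inserts the factor $\theta(yb+(1-y)a)/h$, so $0\le\ddot M_\gamma\le\sigma^2\theta^4e^{|\theta|}/12$. Now use $\ddot K_\gamma=\ddot M_\gamma/M_\gamma-\dot K_\gamma^2$, together with $M_\gamma\ge1$, $\sigma^2\le\frac14$, and (15).

(c) The function $m=K_\gamma'$ solves $m'=\sigma^2+\gamma m-m^2$ with $m(0)=0$. Differentiating in $\gamma$ and in $\theta$ shows that $(\dot m/m')'=m/m'$. By Lem. E.1(a), $0\le m/m'\le e^\theta-1$ for $\theta>0$. Hence, by (14),
$$0\le\dot m\le m'(e^\theta-1-\theta)\le\tfrac12m'\theta Y.$$
The claim follows from $m'\le\sigma^2e^\theta$ and (15). ∎

**Lemma E.3 (Half-line moments).** *Let $V\ge10^4$, and let $f$ have a bounded continuous derivative satisfying*
$$\operatorname{sgn}(\theta)f'(\theta)\ge0.98V(1-e^{-|\theta|})-2.75\sqrt V.$$
*Then, on each half-line,*
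$$\mathbb E_\pm|\theta|\le3.9\varepsilon,\qquad V\mathbb E_\pm Y^2\le3.9^2,\qquad\mathbb E_\pm Y^2\le4\varepsilon\,\mathbb E_\pm|\theta|,\qquad V\mathbb E_\pm Y^4\le61\varepsilon\,\mathbb E_\pm|\theta|.$$

*Proof.* By symmetry, consider $\theta>0$, and write $m_j=\mathbb E_+Y^j$. The hypothesis makes these moments finite for $j\le4$. Integration by parts gives
$$\mathbb E_+[Y^3(1+Y)f']=3m_2+7m_3+4m_4.$$
Since $1-e^{-\theta}=Y/(1+Y)$, it follows that
$$(0.98V-2.75\sqrt V-4)\,m_4\le(2.75\sqrt V+7)\,m_3+3m_2.$$
Define $\rho$ by $m_4=(\rho\varepsilon)^3m_1$. Hölder's inequality gives $m_j\le(\rho\varepsilon)^{j-1}m_1$ for $j=2,3$. Substituting and using $\varepsilon\le0.01$, we find
$$0.95\rho^2\le2.82\rho+3,$$
so $\rho\le3.9$.

Since $m_1^4\le m_4$, we have $m_1\le3.9\varepsilon$ and hence $m_2\le(3.9\varepsilon)^2$. By (13), $m_1\ge\mathbb E_+\theta\ge m_1-m_2/2\ge0.98\,m_1$. The last two claims now follow from $3.9/0.98<4$ and $3.9^3/0.98<61$. ∎
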